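\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kb}{\bar k}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\one}{\mathbf 1}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Connectivity of directed cores]{Strong connectivity of directed cores for all degrees and all edge densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose uniformly a digraph on $[N]$ with $M$ edges, all in-degrees at least $k_1$ and all out-degrees at least $k_2$, where $k:=\min\{k_1,k_2\}\ge2$. We show that it fails to be $k$-strongly connected with probability at most $(1+o(1))Nk/\binom{N-1}{k}$, with no restriction on $M$, $k_1$, $k_2$. For every $k\le N-3$, random regular digraphs attain this bound up to an explicit constant factor. The failure probability is $O(1/N)$ unless $k=N-3$, which is a true exception. For fixed $k_1,k_2$, every $\ell\le k$ and every $M$, we find the asymptotic probability that the digraph is not $\ell$-strongly connected. Earlier, Pittel obtained upper bounds for fixed $k_1,k_2$ and $(\max\{k_1,k_2\}+\eps)N\le M=O(N)$.
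\end{abstract}

\maketitle

\section{Results and related work}

Our digraphs have no loops or parallel edges; opposite edges are allowed. Let $\bk=(k_1,k_2)$ and $k:=\min\{k_1,k_2\}\ge2$. A \emph{$\bk$-dicore} is a digraph with all in-degrees at least $k_1$ and all out-degrees at least $k_2$. Such digraphs on $[N]$ with $M$ edges exist exactly when
\begin{equation}\label{range}
\max\{k_1,k_2\}N\le M\le N(N-1).
\end{equation}
Let $D=D_{\bk}(N,M)$ be a uniformly random one. Write $\kappa=\kappa(D)$ for the largest $\ell\le N-1$ such that $D$ is $\ell$-strongly connected, that is, strongly connected after the deletion of any set of fewer than $\ell$ vertices.

Pittel \cite{Pit2} proved that $\pr(\kappa<1)=O(N^{-2(k-1)})$ and $\pr(\kappa<k)=O(N^{-(k-1)})$, assuming that $k_1,k_2$ are fixed, $M\ge(\max\{k_1,k_2\}+\eps)N$ and $M=O(N)$. Our first theorem drops all three assumptions. Put
\[
\eps(N,k):=Nk\Big/\binom{N-1}{k}.
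\]

\begin{Theorem}\label{all}
As $N\to\infty$, uniformly over all $k_1,k_2\ge2$ and all $M$ in \eqref{range},
\[
\pr(\kappa<k)\le(1+o(1))\,\eps(N,k).
\]
For $k\ge N-2$ this probability is zero. In particular, if $k\ne N-3$, then $D$ is $k$-strongly connected with probability at least $1-(6+o(1))/N$.
\end{Theorem}

For fixed $k_1,k_2$ we determine the failure probability asymptotically, at every level of connectivity and every density. Reversing the edges, we may assume $k_1\le k_2$. Let $\sigma:=M/N$ and $f_j(z):=\sum_{i\ge j}z^i/i!$. For $j=1,2$, let $Y_j$ be a Poisson$(z_j)$ variable conditioned on being at least $k_j$, with $z_j$ chosen so that $\ex Y_j=\sigma$. If $\sigma=k_j$, we set $z_j=0$ and $Y_j\equiv k_j$. With $(x)_i$ the falling factorial, define
\[
\theta_j:=k_j!\,\pr(Y_j=k_j),\qquad \phi_i:=\ex\,(Y_2)_i .
\]
For positive $z_j$ these equal $z_j^{k_j}/f_{k_j}(z_j)$ and, if $i\le k_2$, $z_2^if_{k_2-i}(z_2)/f_{k_2}(z_2)$.

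\begin{Theorem}\label{fixed}
Fix $2\le k=k_1\le k_2$ and $1\le\ell\le k$. Put $t=\ell-1$, $a=k+1-t$ and $L=N(N-1)$. Uniformly over $M$ in \eqref{range},
\begin{equation}\label{expo}
\pr(\kappa<\ell)=O\bigl(N^{1-k(k+1-\ell)}\bigr).
\end{equation}
Moreover $\pr(\kappa<\ell)=(1+o(1))\chi\Lambda$, where
\begin{align}
\Lambda&=\frac{N^{k+1}}{a!\,t!\,M^{ak}}\;\theta_1^{\,a}\,\phi_{a-1}^{\,a}\,\phi_a^{\,t}
&&\text{if }M=O(N\log N),\label{sparse}\\
\Lambda&=\frac{N^{k+1}}{a!\,t!}\binom{L-a(N-1)}{M-ak}\Big/\binom{L}{M}
&&\text{if }M/N\to\infty.\label{dense}
\end{align}
Here $\chi=1$ if $k_1<k_2$; $\chi=2$ if $k_1=k_2$ and $\ell\ge2$; and $\chi=2-e^{-(k+1)z_1}$ if $k_1=k_2$ and $\ell=1$.
\end{Theorem}

Thus \eqref{expo} is the exact order whenever $M=O(N)$. For strong connectivity, the bound $O(N^{-2(k-1)})$ of \cite{Pit2} becomes $\Theta(N^{-(k^2-1)})$. For $\ell=k$, the exponent in \cite{Pit2} is the right one in that range.

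The next theorem shows that Theorem \ref{all} has the optimal order for every $k$, however fast $k$ grows.

\begin{Theorem}\label{reg}
Let $k_1=k_2=k$ and $M=kN$, so that $D$ is a uniformly random $k$-regular digraph. Put $\kb=N-1-k$. Uniformly for $2\le k\le N-4$,
\[
\pr(\kappa<k)\sim e\Bigl(1-\frac1k\Bigr)^{k-1}\Bigl(1-\frac1{\kb}\Bigr)^{\kb}\,\eps(N,k).
\]
For $k=N-3$, $\pr(\kappa<k)\to1-e^{-1/4}$.
\end{Theorem}

The factor in front of $\eps(N,k)$ lies between $8/27$ and $1/2$. When $k$ grows and $D$ is not regular, we have the upper bound of Theorem \ref{all} but do not claim an asymptotic formula.

Let $C_{\bk}(N,M)$ be the number of $k$-strongly connected $\bk$-dicores on $[N]$ with $M$ edges. For $k_1=k_2$ this is the number of all $k$-strongly connected digraphs with these parameters.

\begin{Corollary}\label{count}
If $k\neq N-3$, then $C_{\bk}(N,M)$ is $1-O(1/N)$ times the number of dicores. For fixed $\bk$ and $M=O(N\log N)$,
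\[
C_{\bk}(N,M)\sim M!\,F_0\prod_{j=1}^2[x^M]f_{k_j}(x)^N,\quad
F_0:=\exp\Bigl(-\sigma-\frac{\ex(Y_1)_2\,\ex(Y_2)_2}{2\sigma^2}\Bigr).
\]
\end{Corollary}

The right side is the asymptotic number of dicores. This is due to P\'erez-Gim\'enez and Wormald \cite{PerWor} when $M-\max\{k_1,k_2\}N\to\infty$, and it follows from \eqref{EF} in general.

Let $\delta^0$ be the smallest of all in- and out-degrees of $D$, so that $\kappa\le\delta^0$. Bollob\'as and Thomason \cite{BolTho} showed that connectivity equals minimum degree with high probability in the Erd\H os--R\'enyi graph of any density. Here is the counterpart for dicores.

\begin{Corollary}
Uniformly over $k_1,k_2\ge2$ and $M$,
\[
\pr(\kappa\ne\delta^0,\ \delta^0\ne N-3)=O(1/N).
\]
\end{Corollary}

\begin{proof}
For $j\ge k$, given $\delta^0\ge j$, the digraph $D$ is a uniform $(\max\{k_1,j\},\max\{k_2,j\})$-dicore. So Theorem \ref{all} bounds the probability by $(1+o(1))\sum_{j=2}^{N-4}\eps(N,j)=O(1/N)$.
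\end{proof}

The $\bk$-core of a digraph is its largest subdigraph that is a $\bk$-dicore. Let $D(n,m)$ be the uniform digraph with $n$ vertices and $m$ edges. For fixed $\bk$, Pittel and Poole \cite{PitPoo} found the threshold $c^*=c^*(\bk)$ for a nonempty core in $D(n,[cn])$. In particular, for $c>c^*$ the core has $\Theta(n)$ vertices with probability $1-O(n^{-K})$ for every $K$. Poole conjectured, and Pittel \cite{Pit2} proved, that this core is $k$-strongly connected with high probability. We can now allow every $m$, including the critical window, in analogy with \L uczak's theorem \cite{Luc} on undirected cores.

\begin{Corollary}
Fix $k_1,k_2\ge2$ and $1\le\ell\le k$. Uniformly in $m$, the probability that the $\bk$-core of $D(n,m)$ is nonempty and not $\ell$-strongly connected is $O(n^{1-k(k+1-\ell)})$. This is the exact order for $m=[cn]$, $c>c^*$.
\end{Corollary}

\begin{proof}
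Replacing the core by another dicore on the same vertices does not affect the successive deletion of the other vertices. So, given its vertex set and its number of edges, the core is a uniform dicore. By Theorem \ref{fixed} and \cite{PitPoo}, it suffices to show that, for some $\eta>0$, the core has between $1$ and $\eta n$ vertices with probability $O(n^{1-k^2})$.

For $m\ge(c^*+1)n$ this follows from \cite{PitPoo} and monotonicity. For smaller $m$, the expected number of $s$-sets spanning at least $ks$ edges is at most
\[
\binom ns\binom{s^2}{ks}\Bigl(\frac m{n(n-1)}\Bigr)^{ks}\le\bigl(C(s/n)^{k-1}\bigr)^s
\]
for a constant $C$. For small $\eta$, the sum over $k+1\le s\le\eta n$ is $O(n^{1-k^2})$.
\end{proof}

The proof in \cite{Pit2} passes through a random multi-digraph, which is rarely simple once $M/N$ is large. We work with $D$ itself. The main tool is the exact inequality \eqref{key}: a given cut is no more likely in $D$ than in the digraph where every vertex picks $k$ in-neighbours independently. Connectivity of such independent-choice models was studied by Fenner and Frieze \cite{FenFri}. We obtain the inequality by redistributing the edges of two vertices. For regular digraphs this operation is the shuffling coupling used by Cook \cite{Cook}. Our treatment of sparse degree sequences in Section \ref{secsparse} follows Pittel and Wormald \cite{PitWor} and \cite{PerWor}.

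The case $k_1=k_2=1$ is different: for $M=O(N)$ the probability of strong connectivity does not tend to $1$ \cite{PerWor,Pit1}. Cooper and Frieze studied strong components for given sparse degree sequences \cite{CooFri1}, and Hamilton cycles in dicores \cite{CooFri2}. For undirected graphs, $d$-connectivity of random $d$-regular graphs with growing $d$ was proved by Cooper, Frieze and Reed \cite{CFR} and by Krivelevich, Sudakov, Vu and Wormald \cite{KSVW}. Addario-Berry, Reed and Yuan \cite{ARY} recently bounded the probability that a graph with an arbitrary given degree sequence is disconnected.

\section{Proof of Theorem \ref{all}}

Throughout, we prove uniform statements along sequences of parameters and pass to subsequences freely. We write $N^{-\omega(1)}$ for a quantity that is $O(N^{-K})$ for every $K$. The in- and out-neighbourhoods of $v$ are $\Gamma^-(v)$ and $\Gamma^+(v)$, and $X+x$ means $X\cup\{x\}$.

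A \emph{$t$-cut} is a partition $[N]=A\uplus T\uplus B$ with $|T|=t$, $A,B\neq\emptyset$, and no edge from $B$ to $A$. Its \emph{size} is $\min\{|A|,|B|\}$. For $t\le N-2$, we have $\kappa\le t$ if and only if there is a $t$-cut. In a dicore,
\begin{equation}\label{minsize}
|A|\ge k_1+1-t,\qquad |B|\ge k_2+1-t.
\end{equation}

\subsection{A comparison inequality}
Given $R\subseteq[N]$ and distinct vertices $x,y$, let
\[
W_x:=\{w\notin R\cup\{x,y\}:\ x\to w,\ y\not\to w\}.
\]
Define $W_y$ symmetrically, and put $W=W_x\cup W_y$. Two dicores are in the same \emph{class} if they have the same $W$ and differ only in the edges from $\{x,y\}$ to $W$. Within a class, a digraph is determined by $W_y\subseteq W$. All in-degrees are constant on a class. So are the sets $\Gamma^-(u)$ for $u\in R$ and $\Gamma^+(u)$ for $u\ne x,y$.

Suppose that we condition on the values of $\Gamma^-(u)$, $u\in R$. Call a vertex \emph{used} if it lies in $R$ or in one of these sets, and \emph{fresh} otherwise. For $v\notin R$, let $p(X)$ be the conditional probability that $\Gamma^-(v)=X$.

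\begin{Lemma}\label{shuffle}
Let $v,x,y$ be distinct and let $X\subseteq[N]\setminus\{v,x,y\}$. If $y$ is fresh, then $p(X+x)\le p(X+y)$. If moreover $x$ is used, this remains true after conditioning also on the out-neighbourhoods of any vertices other than $x,y$.
\end{Lemma}

\begin{proof}
If $x$ is fresh too, transposing the labels $x$ and $y$ gives equality. So let $x$ be used. Consider a class compatible with the conditioning in which $v\in W$ and $\Gamma^-(v)\setminus\{x,y\}=X$. It suffices to show that $v\in W_y$ in at least half of its members.

Let $c_x,c_y$ be the numbers of out-neighbours of $x,y$ outside $W$. Let $c$ be the number of their common out-neighbours outside $R$. As $y$ is fresh, $c_y=c+\one_{y\to x}$. If $x\in R$, then $y\not\to x$, so $c_y=c\le c_x$. If $x\notin R$, then $x$ has an out-neighbour in $R$, so $c_x\ge c+1\ge c_y$. Thus $c_x\ge c_y$ in both cases.

A subset of $W$ with $j$ elements occurs as $W_y$ exactly when $j+c_y\ge k_2$ and $|W|-j+c_x\ge k_2$. If $j<|W|/2$ meets these conditions, then so does $|W|-j$, because $c_x\ge c_y$. Hence the average of $|W_y|$ over the class is at least $|W|/2$. All elements of $W$ belong to $W_y$ equally often, and the claim follows.
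\end{proof}

We combine the lemma with the following observation.
\begin{itemize}
\item[$(*)$] Let $Z$ be a random $d$-subset of $U=U_0\uplus U_1$. Suppose that replacing an element of $U_0$ in a set by an element of $U_1$ outside it never decreases the probability of the set. Then $|Z\cap U_1|$ stochastically dominates the hypergeometric variable obtained for uniform $Z$.
\end{itemize}
Indeed, a uniformly random replacement turns a uniform $d$-set with $i$ elements in $U_1$ into a uniform $d$-set with $i+1$ such elements. So the average probability of these sets is nondecreasing in $i$. In other words, the law of $|Z\cap U_1|$ has a nondecreasing density with respect to the hypergeometric law.

Now let $S$ contain $v$ and all used vertices. Condition also on $|\Gamma^-(v)|=d\ge k$, and apply $(*)$ with $U_0=S\setminus\{v\}$ and $U_1=[N]\setminus S$. Since $\binom{|S|-1}{d}/\binom{N-1}{d}$ is nonincreasing in $d$, we get
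\begin{equation}\label{step}
\pr\bigl(\Gamma^-(v)\subseteq S\bigm|\Gamma^-(u),\,u\in R\bigr)\le\binom{|S|-1}{k}\Big/\binom{N-1}{k}\le\Bigl(\frac{|S|}{N}\Bigr)^k.
\end{equation}
Take $S=A\cup T$ and expose the vertices of $A$ one at a time. For all $N,M,k_1,k_2$ this gives
\begin{equation}\label{key}
\pr\bigl((A,T,B)\text{ is a cut}\bigr)\le\left[\binom{|A|+t-1}{k}\Big/\binom{N-1}{k}\right]^{|A|}.
\end{equation}
Reversing the edges, the same bound holds with $|B|$ in place of $|A|$.

\subsection{Large cuts for fixed $k$}
For $k=2$, a union bound based on \eqref{key} is too weak when $|A|$ is close to $N/2$. We use an exploration there.

\begin{Lemma}\label{tail}
Fix $k\ge2$, $t\ge0$ and $s\ge1$. The probability that $D$ has a $t$-cut, but none of size less than $s$, is $O(N^{t-(k-1)s})$. The bound is uniform in $M$ and $\max\{k_1,k_2\}$.
\end{Lemma}

\begin{proof}
Consider a $t$-cut of the smallest size $a\ge s$. By symmetry let $|A|=a\le N/2$. By \eqref{key}, the sizes $a\le\log^2N$ contribute at most
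\[
\sum_{s\le a\le\log^2N}N^{t+a}\Bigl(\frac{a+t}{N}\Bigr)^{ka}=O(N^{t-(k-1)s}).
\]

For $v\notin T$, let $A(v)$ be the set of vertices from which $v$ can be reached in $D-T$. By minimality, $A=A(v)$ for each $v\in A$. Fix $T$ and $v$, put $r=\lfloor N/20\rfloor$, and let $Z$ be an $r$-set disjoint from $T+v$. Explore $A(v)$ by breadth-first search, exposing one in-neighbourhood at each step. If $|A(v)|=a$ and $A(v)\cap Z=\emptyset$, then all $a$ exposed sets avoid $Z$. By \eqref{step} with $S=[N]\setminus Z$, this has probability at most $e^{-2ar/N}$. Summing over $Z$,
\[
\pr(|A(v)|=a)\le\frac{\binom{N-t}{r}}{\binom{N-t-a}{r}}\,e^{-2ar/N}\le(1-y)^{-r}e^{-2ar/N},\quad y:=\frac{a}{N-t-r}.
\]
For large $N$ we have $y\le1.06\,a/N\le0.53$, so $-\log(1-y)\le1.5y\le1.6\,a/N$. The bound is therefore at most $e^{-a/60}$. Its sum over $T$, $v$ and $a>\log^2N$ is $N^{-\omega(1)}$.
\end{proof}

\subsection{Summing over the cuts}
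Let $t=k-1$ and $\kb=N-1-k$. A $t$-cut has $|A|+|B|=\kb+2$ and $|A|,|B|\ge2$, so there is none if $\kb\le1$. Otherwise its size is $j+2$, where $j\ge0$ and $2j+2\le\kb$. By \eqref{key}, the expected number of $t$-cuts of size $j+2$ is at most $2u_j$, where
\[
u_j:=\binom{N}{k-1}\binom{\kb+2}{j+2}\left[\binom{k+j}{k}\Big/\binom{k+\kb}{k}\right]^{j+2}.
\]
Here $2u_0=N(N-1)\binom{N-2}{k-1}\binom{N-1}{k}^{-2}=\eps(N,k)$. It remains to prove that
\begin{equation}\label{rest}
\pr\bigl(\kappa<k,\text{ and no $(k-1)$-cut has size }2\bigr)=o(\eps(N,k)).
\end{equation}
For $k=2$ this is Lemma \ref{tail} with $t=1$, $s=3$. Let $k\ge3$. For $j\ge1$,
\[
\frac{u_j}{u_0}\le\binom{\kb}{j}\rho_j(k),\qquad
\rho_j(k):=\binom{k+j}{k}^{j+2}\Big/\binom{k+\kb}{k}^{j}.
\]

We claim that, for fixed $\kb\ge2j+2$, $\rho_j(k)$ is nonincreasing in $k\ge3$. With $x=k+1\ge4$,
\[
\rho_j(k+1)/\rho_j(k)=(1+j/x)^{j+2}(1+\kb/x)^{-j}.
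\]
For $j=1$ we have $(1+1/x)^3\le1+4/x$. For $j\ge2$, Bernoulli's inequality gives
\[
(1+j/x)^{1+2/j}\le(1+j/x)(1+2/x)\le1+(2j+2)/x.
\]
This proves the claim. Consequently, using $\rho_j(k)\le\rho_j(3)$,
\begin{equation}\label{dom}
\frac{u_j}{u_0}\le\Bigl(\frac{e\kb}{j}\Bigr)^j(j+3)^6\Bigl(\frac{j+3}{\kb+3}\Bigr)^{3j}
\le e^3(j+3)^6\left[e\Bigl(\frac{j+3}{\kb+3}\Bigr)^2\right]^j.
\end{equation}
Since $(j+3)/(\kb+3)\le4/7$, the last bracket is below $0.9$.

If $\kb\to\infty$, then $\sum_{j\ge1}u_j/u_0\to0$ by \eqref{dom} and dominated convergence. If $\kb$ is constant, then $k\to\infty$, the sum has boundedly many terms, and each is $O(k^{j(j+2-\kb)})=o(1)$. This proves \eqref{rest}. Finally, the maximum of $\eps(N,k)$ over $2\le k\le N-4$ is $(6+o(1))/N$, attained at $k=N-4$. The proof of Theorem \ref{all} is complete. \qed

\section{Proof of Theorem \ref{fixed}}

By \eqref{minsize}, every $t$-cut has size at least $a$. So \eqref{expo} is Lemma \ref{tail} with $s=a$.

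Call a pair $(A,T)$ of disjoint sets with $|A|=a$, $|T|=t$ an \emph{in-trap} if $\Gamma^-(v)=(A\cup T)\setminus\{v\}$ for all $v\in A$. Its \emph{graph} has vertex set $A\cup T$ and consists of the $ak$ edges with head in $A$. Define \emph{out-traps} by reversing the edges. In a dicore, the $t$-cuts of size $a$ correspond exactly to the traps, and out-traps can occur only if $k_2=k$. We show that $\pr(\kappa<\ell)$ is asymptotic to the expected number of traps.

\subsection{Small subgraphs when $M=O(N\log N)$}\label{secsparse}
Let $g(\bd,\bD)$ be the number of digraphs with in-degrees $\bd$ and out-degrees $\bD$, each summing to $M$. Write
\[
g(\bd,\bD)=F(\bd,\bD)\,M!\Big/\prod_i\delta_i!\,\Delta_i!.
\]
Then $F\le1$ always. McKay's theorem \cite[Theorem 4.6]{McK}, in the form given in \cite[Theorem 1.1]{Pit1}, says that if all degrees are at most $\lambda=o(M^{1/4})$, then
\begin{equation}\label{mckay}
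F=\exp\Bigl(-\frac1M\sum_i\delta_i\Delta_i-\frac1{2M^2}\sum_i(\delta_i)_2\sum_i(\Delta_i)_2+O(\lambda^4/M)\Bigr).
\end{equation}
We take $\lambda=\log^4N$.

Let $(Y,z,j)$ stand for either $(Y_1,z_1,k_1)$ or $(Y_2,z_2,k_2)$. We have $\sigma=z+j\pr(Y=j)$ and $f_j(z)\le z^je^z/j!$. Hence, for fixed $d$ and all $i\ge0$,
\begin{equation}\label{Yfacts}
\begin{gathered}
\sigma-j\le z\le\sigma,\qquad \pr(Y=j)\ge e^{-\sigma},\\
\pr(Y=d)=O(\sigma^de^{-\sigma}),\qquad \pr(Y=j+i)\le z^i/i!.
\end{gathered}
\end{equation}
Considering $z\to0$ and $z\to\infty$, we also see that $\sigma-j$ and $\mathrm{Var}\,Y$ are $\Theta(z)$, and that $\ex|Y-\sigma|^3=O(z+z^{3/2})$. Further, by \cite[Section 2]{Pit2},
\[
|\ex e^{\mathrm i\vartheta Y}|\le\exp\bigl(-z(1-\cos\vartheta)/(j+1)\bigr).
\]
Let $S_n$ be a sum of $n$ independent copies of $Y$. If $Nz\to\infty$, these estimates give Lyapunov's condition and a Gaussian majorant for the characteristic function of $S_n$. Fourier inversion then yields
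\begin{equation}\label{llt}
\pr(S_n=x)\sim(2\pi N\,\mathrm{Var}\,Y)^{-1/2}\quad\text{if }n\sim N,\ x-n\sigma=o(\sqrt{Nz}).
\end{equation}
If $Nz$ is bounded, then so is $r=M-jN$, and $z=\Theta(r/N)$. In that case $\pr(S_N=M)\ge\pr(Y=j)^{N-1}\pr(Y=j+r)$. Either way, $\pr(S_N=M)\ge N^{-O(1)}$.

Let $Q$ be the law of $(\bd,\bD)$ when the $\delta_i$ are copies of $Y_1$ and the $\Delta_i$ are copies of $Y_2$, all independent, conditioned on both sums being $M$. Under $Q$, $\bd$ and $\bD$ are independent. The degree sequence of $D$ has density $F/\ex_QF$ with respect to $Q$.

Let $G$ be the set of sequences with all degrees at most $\lambda$ for which each of the three sums in \eqref{mckay} is within $N^{2/3}$ of its unconditioned mean. By \eqref{Yfacts}, $\pr(Y>\lambda)\le e^{-\lambda}$. Apply Hoeffding's inequality to the variables truncated at $\lambda$, and divide by the probability of the conditioning. This gives $Q(G^c)\le\exp(-\log^3N)$. On $G$ we have $F\sim F_0=\exp(-O(\log^2N))$. Therefore
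\begin{equation}\label{EF}
\ex_QF\sim F_0.
\end{equation}
So the degree sequence of $D$ lies in $G$ with probability $1-N^{-\omega(1)}$, and its density on $G$ is $1+o(1)$.

\begin{Lemma}\label{local}
Let $\bk$ be fixed and $M=O(N\log N)$. Let $H$ be a digraph on a bounded number of vertices from $[N]$, with $e(H)$ edges and degrees $d^\pm_H$. For $I,O\subseteq V(H)$, let $\mathcal E$ be the event that $H\subseteq D$ and that every edge of $D$ with head in $I$ or tail in $O$ belongs to $H$.
\begin{itemize}
\item[(a)] $\pr(\mathcal E)\le N^{-e(H)+o(1)}e^{-(|I|+|O|)\sigma}$.
\item[(b)] Suppose that $d_H^-=k_1$ on $I$, $d_H^-=0$ off $I$, $d_H^+=k_2$ on $O$, and $d_H^+\le k_2$ everywhere. Then
\[
\pr(\mathcal E)\sim M^{-e(H)}\,\theta_1^{|I|}\,\theta_2^{|O|}\prod_{v\in V(H)\setminus O}\phi_{d^+_H(v)}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Both right sides are at least $N^{-O(1)}$, so additive errors $N^{-\omega(1)}$ do not matter. Put
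\[
\Phi(\bd)=\one\{\delta_v=d_H^-(v),\ v\in I\}\prod_{v\in V(H)}(\delta_v)_{d_H^-(v)},
\]
and define $\Psi(\bD)$ likewise from $O$ and $d^+_H$. Fix a degree sequence in $G$. If $\Phi\Psi=0$, then $\mathcal E$ is impossible. Otherwise, deleting the edges of $H$ maps the digraphs in $\mathcal E$ injectively to digraphs with the reduced degrees. In case (b) this map is a bijection: all heads of edges of $H$ have reduced in-degree $0$, so restoring $H$ creates no parallel edges. Reducing the degrees changes the exponent in \eqref{mckay} by $o(1)$. Hence
\[
\pr(\mathcal E\mid\bd,\bD)\le(1+o(1))M^{-e(H)}\Phi(\bd)\Psi(\bD),
\]
with equality in case (b).

It remains to average $\Phi$ and $\Psi$ under $Q$ over degrees at most $\lambda$, where both are $N^{o(1)}$. We treat $\Phi$; the argument for $\Psi$ is the same.

Suppose $z_1>N^{-1/2}$. By \eqref{llt}, uniformly for $d_v\le\lambda$,
\[
Q(\delta_v=d_v,\ v\in V(H))=(1+o(1))\prod_v\pr(Y_1=d_v).
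\]
So we may replace the $\delta_v$ by independent copies of $Y_1$. By \eqref{Yfacts}, this gives the factors stated in (a) and (b).

Suppose $z_1\le N^{-1/2}$. Then $\sigma$ is bounded, and the bound $\Phi\le N^{o(1)}$ suffices for (a). Both under $Q$ and for independent copies, $\delta_v\neq k_1$ has probability at most $\sigma-k_1\le N^{-1/2}$. So both averages equal $\Phi(k_1,\dots,k_1)+o(1)$. In case (b) this value is at least $1$, so the two averages are asymptotically equal.
\end{proof}

\subsection{Proof of \eqref{sparse}}
In the graph of an in-trap, the vertices of $A$ have out-degree $a-1$ and those of $T$ have out-degree $a$. By Lemma \ref{local}(b) with $I=A$ and $O=\emptyset$, the expected number of in-traps is asymptotic to the $\Lambda$ of \eqref{sparse}. If $k_1=k_2$, the same holds for out-traps.

If $k_1=k_2$ and $t=0$, a set $A$ can be a trap of both kinds, and we then count it once. Taking $I=O=A$, the expected number of such sets is asymptotic to $(\theta_2/\phi_k)^{k+1}\Lambda=e^{-(k+1)z_1}\Lambda$. So in all cases the number $\mathcal N$ of traps satisfies $\ex\mathcal N\sim\chi\Lambda$. By \eqref{Yfacts},
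\begin{equation}\label{low}
\Lambda\ge N^{k+1-ak-o(1)}e^{-a\sigma}=N^{t-(k-1)a-o(1)}e^{-a\sigma}.
\end{equation}

We next bound the number of pairs of distinct traps. Let $H,H'$ be their graphs. Then $H\ne H'$: the set of heads determines an in-trap, and for $t\ge1$ only the graph of an out-trap has a vertex of out-degree $0$. The graph $H'$ has the following property:
\begin{equation}\label{prop}
\begin{gathered}
\text{all total degrees are at least $2$, and}\\
\text{no two vertices of total degree $2$ are adjacent.}
\end{gathered}
\end{equation}
So every nonempty $U\subseteq V(H')$ meets more than $|U|$ edges of $H'$. Apply this to $U=V(H')\setminus V(H)$. If that set is empty, note instead that $H'$ has an edge outside $H$. In both cases
\begin{equation}\label{excess}
|V(H\cup H')|-e(H\cup H')\le|V(H)|-e(H)-1.
\end{equation}
By Lemma \ref{local}(a) and \eqref{low}, $\ex(\mathcal N)_2\le N^{-1+o(1)}\Lambda$. Hence $\pr(\mathcal N\ge1)\sim\chi\Lambda$.

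Finally, consider larger cuts. Since $\Lambda\ge N^{-O(1)}$, we can fix $s$ so that the bound in Lemma \ref{tail} is $o(\Lambda)$. Take a cut of size $a'$ with $a<a'<s$, say $|A|=a'$. There are at least $ka'$ edges with head in $A$, and they all lie within the $a'+t$ vertices of $A\cup T$. By Lemma \ref{local}(a), the expected number of these cuts is at most $N^{t-(k-1)a'+o(1)}e^{-a\sigma}$. This is $o(\Lambda)$ by \eqref{low}, and \eqref{sparse} follows.

\subsection{Proof of \eqref{dense}}
Put $b=N-1-k$. Suppose first that $\sigma\to\infty$ and $\sigma=O(\log N)$. Then $z_j=\sigma-o(1)$, $\theta_1\sim\sigma^ke^{-\sigma}$ and $\phi_i\sim\sigma^i$. Also the ratio of binomials in \eqref{dense} equals $(M)_{ak}(L-M)_{ab}/(L)_{ak+ab}$. So both \eqref{sparse} and \eqref{dense} are asymptotic to
\[
\frac{N^{k+1}}{a!\,t!}\,(\sigma/N)^{ak}e^{-a\sigma}.
\]

We may thus assume $\sigma/\log N\to\infty$, and replace $\chi$ by its limit, $1$ or $2$. Let $\pr_0$ be the uniform measure on all digraphs on $[N]$ with $M$ edges. A specified in- or out-neighbourhood of bounded size prescribes $N-O(1)$ non-edges. Therefore
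\[
\pr_0(\text{not a dicore})\le N^{O(1)}(1-M/L)^{N-O(1)}=o(1).
\]

Let $q=\binom{L-ab}{M}/\binom LM$. Every $t$-cut of a dicore prescribes at least $ab$ non-edges. So if $q=0$, then $\pr(\kappa<\ell)=0=\Lambda$. Let $q>0$. Then
\[
\binom{L-ab-ak}{M-ak}=\binom{L-ab}{M}\frac{(M)_{ak}}{(L-ab)_{ak}}
\]
shows that $\Lambda\ge qN^{-O(1)}$. On the other hand, any $ab+y$ prescribed non-edges occur with $\pr_0$-probability at most $q(1-M/L)^y\le qe^{-y\sigma/N}$.

Under $\pr_0$, the expected number of in-traps, plus that of out-traps if $k_2=k$, is $(1+o(1))\chi\Lambda$. Here we count the two kinds separately. Each of the following has $\pr_0$-expected number $qN^{-\omega(1)}=o(\Lambda)$.
\begin{itemize}
\item Pairs of distinct traps. There are $N^{O(1)}$ choices, each with $y\ge N-O(1)$.
\item A trap together with a vertex violating a degree condition. After specifying the offending neighbourhood, there are again $N^{O(1)}$ choices, each with $y\ge N-O(1)$.
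\item Cuts of size $a+j$, $j\ge1$. For each $j$ there are at most $2N^{t+a+j}$ choices, each with $y=j(b-a-j)\ge jN/3$.
\end{itemize}
By the Bonferroni inequalities, $\pr_0(\text{dicore},\ \kappa<\ell)\sim\chi\Lambda$. Dividing by $\pr_0(\text{dicore})=1-o(1)$ completes the proof of Theorem \ref{fixed}. \qed

\section{Proof of Theorem \ref{reg}}

Call two vertices $u,v$ \emph{in-twins} if $\Gamma^-(u)+u=\Gamma^-(v)+v$, and define \emph{out-twins} similarly. In a $k$-regular digraph with $k\le N-3$, twins correspond to the $(k-1)$-cuts of size $2$. By \eqref{rest}, it suffices to find the asymptotic probability that there are twins. We may assume that $k$ is constant, or $\kb$ is constant, or both tend to infinity.

\subsection{Constant $k$ or $\kb$}
For constant $k$, Theorem \ref{fixed} with $\ell=k$, $a=2$ and $z_1=z_2=0$ gives
\[
\pr(\kappa<k)\sim\frac{N^{k+1}(k!)^2k^2\,(k(k-1))^{k-1}}{(k-1)!\,(kN)^{2k}}\sim\Bigl(1-\frac1k\Bigr)^{k-1}\eps(N,k),
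\]
as required.

Let $\kb=d\ge2$ be constant. The complement $\bar D$ is a uniform $d$-regular digraph. A pair of in-twins $u,v$ of $D$ corresponds to a subgraph $H$ of $\bar D$ formed by all $2d$ edges from a $d$-set to $\{u,v\}$. By Lemma \ref{local}(b) applied to $\bar D$, the expected number of these subgraphs is asymptotic to
\[
\frac{N^{d+2}}{2\,d!}\cdot\frac{(d!)^2(d(d-1))^d}{(dN)^{2d}}=\frac{d!}{2}\Bigl(1-\frac1d\Bigr)^dN^{2-d}\sim\frac12\Bigl(1-\frac1d\Bigr)^d\eps(N,k).
\]
For $d\ge3$, out-twins give equally many subgraphs, none of which is of the first kind. All these subgraphs satisfy \eqref{prop}. So \eqref{excess} and Lemma \ref{local}(a) show that pairs of them are negligible, and the theorem follows in this case.

For $d=2$, every $(k-1)$-cut has $|A|=|B|=2$. Thus $\kappa<k$ exactly when $\bar D$ contains a copy of $H$, and the expected number of copies tends to $1/4$. Distinct copies are edge-disjoint, because $\bar D$ is $2$-regular. In the $r$-th factorial moment, vertex-disjoint copies contribute $4^{-r}+o(1)$ by Lemma \ref{local}(b). All other $r$-tuples have $4r$ edges on fewer than $4r$ vertices, so they contribute $o(1)$ by Lemma \ref{local}(a). The number of copies therefore converges in law to Poisson$(1/4)$, and $\pr(\kappa<k)\to1-e^{-1/4}$.

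\subsection{Both $k$ and $\kb$ large}
Let $h:=\min\{k,\kb\}\to\infty$ and $\mu:=k\kb/N=\Theta(h)$. We must show that twins exist with probability $(e^{-1}+o(1))\eps(N,k)$. We use the sets $W_x,W_y$ of Section 2. All estimates are uniform in the values on which we condition.

\medskip\noindent
\emph{Step 1: $W_y$ is large.} Condition on $\Gamma^-(u)$, $u\in R$, where $|R|\le4$. We claim that, for any distinct $x,y$,
\begin{equation}\label{W}
\ex\frac1{1+|W_y|}\le\frac{1+o(1)}{\mu},\qquad \pr(W_y=\emptyset)=N^{-\omega(1)}.
\end{equation}
Put $U=[N]\setminus(R\cup\{x,y\})$, and condition further on $\Gamma^+(x)$ and $\Gamma^+(y)\setminus U$. Apply the second part of Lemma \ref{shuffle} to the reversed digraph, with $\{x\}$ in the role of $R$ and $y$ in the role of $v$. The vertices of $U_0=U\cap\Gamma^+(x)$ are used, and those of $U_1=U\setminus U_0$ are fresh.

By $(*)$, $|W_y|=|\Gamma^+(y)\cap U_1|$ dominates a hypergeometric variable $Z$. Its population has size $n=|U|$ and contains $g=|U_1|\ge\kb-5$ marked elements, and there are $d=|\Gamma^+(y)\cap U|\ge k-5$ draws. Also $n-g\le k$ and $n-d\ge\kb-5$. Now \eqref{W} follows from
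\[
\ex\frac1{1+Z}\le\frac{n+1}{(g+1)(d+1)},\qquad
\pr(Z=0)=\frac{\binom{n-g}{d}}{\binom nd}\le\frac{k^5}{\binom n{h-5}}.
\]

\noindent
\emph{Step 2: one more in-neighbourhood is nearly uniform.} Now let $|R|\le3$ and $v\notin R$, and define $p(X)$ as in Section 2. Let $x,y\neq v$ be distinct, and let $X$ be a $(k-1)$-set avoiding $v,x,y$. By regularity, $|W_x|$ and $|W_y|$ are constant on each class, and they differ by at most $|R|+1$. In a class with $v\in W$, the proportions of digraphs with $v\in W_x$ and $v\in W_y$ are $|W_x|/|W|$ and $|W_y|/|W|$. Summing over the classes with $W_y\ne\emptyset$, we get
\[
p(X+x)\,\pr\bigl(W_y\neq\emptyset\bigm|\Gamma^-(v)=X+x\bigr)
=p(X+y)\,\ex\Bigl[\frac{|W_x|}{|W_y|}\Bigm|\Gamma^-(v)=X+y\Bigr].
\]
Apply \eqref{W} with $R+v$ in place of $R$. On the right side $v\in W_y$, so the conditional mean of $1/|W_y|$ is at most $(1+o(1))/\mu$. Thus $p(X+y)>0$ implies $p(X+x)>0$, and so all $k$-subsets of $[N]\setminus\{v\}$ have positive probability. Moreover,
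\begin{equation}\label{ratio}
\begin{aligned}
\frac{p(X+x)}{p(X+y)}&=1-\ex\Bigl[\frac{|W_y|-|W_x|}{|W_y|}\Bigm|\Gamma^-(v)=X+y\Bigr]+N^{-\omega(1)}\\
&=1+O(1/h).
\end{aligned}
\end{equation}
Any two of these $k$-sets are at most $h$ exchanges apart. Hence
\begin{equation}\label{flat}
\max p=O\Bigl(1\Big/\binom{N-1}{k}\Bigr).
\end{equation}
Any ordered pair of distinct vertices other than $v$ can be moved to any other such pair by at most two transpositions fixing $v$. By \eqref{ratio}, each of the next two conditional probabilities is therefore within a factor $1+O(1/h)$ of its average over $x,y$:
\begin{equation}\label{marg}
\pr(x\to v)=\frac kN+o(1),\qquad \pr(y\to v,\ x\not\to v)\sim\frac\mu N.
\end{equation}

\noindent
\emph{Step 3: the probability that $1,2$ are in-twins.} Take $R=\{1\}$ and $v=2$. Suppose that $2\in\Gamma^-(1)$, which has probability $k/(N-1)$. Then $1,2$ are in-twins exactly when $\Gamma^-(2)$ equals $X^*:=(\Gamma^-(1)+1)\setminus\{2\}$.

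Consider \eqref{ratio} with $x\in X^*\setminus\{1\}$ and $y\notin X^*$. Here $x\to1$ and $y\not\to1$, so
\[
|W_y|-|W_x|=1+\one_{x\to y}-\one_{y\to x}.
\]
The expectation in \eqref{ratio} is conditional on $\Gamma^-(1)$ and $\Gamma^-(2)$. Under this conditioning, \eqref{marg} shows that $|W_y|-|W_x|$ has mean $1+o(1)$, and that $\ex|W_y|\le(1+o(1))\mu$. Together with \eqref{W}, this means that $\xi:=\mu/|W_y|$ and $1/\xi$ both have mean at most $1+o(1)$. By Cauchy--Schwarz,
\[
(\ex|\xi-1|)^2\le\ex\xi\cdot\ex(\xi+\xi^{-1}-2)=o(1).
\]
Since $|W_y|-|W_x|$ is bounded, the ratio in \eqref{ratio} equals $1-(1+o(1))/\mu$.

A $k$-set $X'\subseteq[N]\setminus\{2\}$ can be turned into $X^*$ by $j=|X'\setminus X^*|\le h$ exchanges. At most one of them has $x=1$, and its ratio is $1+O(1/h)$. All others are of the type just considered. Thus $p(X')\sim e^{j/\mu}p(X^*)$, uniformly in $X'$.

For uniformly random $X'$, the number $j$ is hypergeometric, with mean $k\kb/(N-1)\sim\mu$ and variance at most its mean. So $j/\mu$ is bounded and tends to $1$ in probability. From $\sum_{X'}p(X')=1$ we obtain $p(X^*)\sim e^{-1}/\binom{N-1}{k}$.

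Let $\mathcal N$ be the number of pairs of in-twins plus the number of pairs of out-twins. Then
\[
\ex\mathcal N\sim2\binom N2\,\frac{k}{N-1}\cdot\frac{e^{-1}}{\binom{N-1}{k}}=e^{-1}\eps(N,k).
\]

\noindent
\emph{Step 4: two pairs of twins.} Condition on values of $\Gamma^-(1)$ and $\Gamma^-(2)$ that make $1,2$ in-twins. Consider another pair $u,v$, with $v\notin\{1,2\}$. Given also $\Gamma^-(u)$, at most one value of $\Gamma^-(v)$ makes $u,v$ in-twins. By \eqref{flat}, it has probability $N^{-\omega(1)}$. If $x,y$ are out-twins, then $W_y=\emptyset$, which has probability $N^{-\omega(1)}$ by \eqref{W}.

Summing over the pairs and using the symmetry between in- and out-twins, we get $\ex(\mathcal N)_2=o(\ex\mathcal N)$. Hence $\pr(\mathcal N\ge1)\sim e^{-1}\eps(N,k)$. The proof of Theorem \ref{reg} is complete. \qed

\end{document}
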